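\documentclass[onecolumn,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\bh}{\bar h}
\newcommand{\bth}{\bar\theta}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{Rigidity of a simple nonsingular bounce under nonlinear covariant perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study exact perturbations of a flat bouncing universe in which dust and a fluid of negative energy density move with a common velocity. In linear theory the scalar and vector perturbations of this model diverge at the two turning points, which bound the phase of null energy violation, while gravitational waves pass through. We treat the full nonlinear equations, without symmetry, for spatially localized adiabatic perturbations of a universe that is dilute in the past. A smooth solution of any amplitude that crosses the first turning point is shown to be either the Friedmann background or strictly underdense at every earlier event. A solution that crosses both turning points, with bounded shear and with expansion sufficiently close to the background value between them, is shown to be exactly the background up to the second one. Hence no small perturbation of this class gets through the bounce, not even a gravitational wave. The results hold for every positive equation of state parameter of the second fluid.
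\end{abstract}

\maketitle

\section{Introduction}

A spatially flat universe governed by general relativity can pass from contraction to expansion only by violating the null energy condition. A simple way to arrange this is to add to ordinary matter a second fluid, whose energy density is negative and grows faster during contraction \cite{BV,FPP}. The total $\mu+p$ then changes sign twice, at the turning points on either side of the bounce. Any prediction of such a model requires that perturbations be carried across both.

When the fluids move independently, linear perturbations remain regular \cite{BV,FPP}. A single perfect fluid behaves differently, because its adiabatic sound speed diverges where $\mu+p=0$. The resulting singularity of linear adiabatic modes was analyzed in \cite{PPG}. Related obstructions to crossing $\mu+p=0$ are known in the theory of dark energy \cite{Vikman,KS,Xia}. These arguments concern homogeneous solutions and their linear perturbations. They do not decide whether nonlinear terms remove the singularity, and they place no restriction on gravitational waves.

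Kumar \cite{Kumar} applied covariant perturbation theory \cite{EB} to dust and negative radiation with a common velocity. He found that scalar and vector modes diverge at the turning point, as do the ratios of nonlinear to linear terms, whereas tensor modes stay regular. He also continued the adiabatic modes through the bounce and obtained a scale invariant spectrum. Two questions were left open: whether the nonlinearity is due to the choice of observers, and whether it can change the later evolution, given that it lasts a very short time. Growth rates of such ratios are not by themselves conclusive \cite{PV}, so the exact equations are needed. A nonperturbative numerical study exists for a different bounce, driven by scalar fields, and there the evolution is regular \cite{Xue}.

In this paper we answer both questions for localized adiabatic perturbations. Theorem 1 says that, whatever the amplitude, one overdense event in the contracting phase prevents a smooth crossing of the first turning point. Theorem 2 says that the background is isolated: no other solution stays close to it through both turning points. These are statements about the existence of smooth solutions, so a change of gauge or of observers cannot remove them.

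The proofs adapt several known tools. Before the turning point the Raychaudhuri equation is elliptic, and we compare it with closed Friedmann models by the sliding method \cite{BN}. Elliptic forms of this equation, for $p$-harmonic time functions, have been used to prove rigidity under energy conditions \cite{BGMOS,Ohanyan}. The turning point is treated as a symmetry axis in a higher dimensional space, as in \cite{Weinstein}. In the bouncing phase we find an integral obstruction of definite sign, in the spirit of linearization instability \cite{BD}, and control the remaining terms with a multiplier of Morawetz type \cite{Morawetz}.

Section~\ref{background} describes the model and Sec.~\ref{perturbations} the class of perturbations. The exact equations are reduced in Sec.~\ref{equations}, and the theorems are proved in Sec.~\ref{solutions}. Section~\ref{validity} compares them with linear theory. The construction of comoving time and the energy estimate are given in the appendices.

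\section{Background}
\label{background}

The field equations are $G_{ab}=\kappa T_{ab}$, with
\begin{equation}
T_{ab}=(\mu+p)u_au_b+pg_{ab},\qquad \mu=\mu_1-\mu_2,\qquad p=-w\mu_2 ,
\end{equation}
where $\mu_1,\mu_2>0$ and $w>0$ is a constant. The model of \cite{Kumar} has $w=1/3$. An overdot denotes $u^a\nabla_a$, and $\theta=\nabla_au^a$. The components exchange momentum but not energy,
\begin{equation}
\dot\mu_1+\theta\mu_1=0,\qquad \dot\mu_2+(1+w)\theta\mu_2=0 .
\end{equation}
Thus $\mu_2/\mu_1^{1+w}$ is constant on each flow line. We call a solution adiabatic if this constant is the same on all flow lines. This property is preserved by the evolution, and it is the exact form of the condition $\Gamma_a=0$ imposed in the matching and numerical analysis of \cite{Kumar}. For an adiabatic solution we can introduce a local scale factor $\ell$ and a constant $M$ such that
\begin{equation}
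\mu_1=\frac{M}{\ell^{3}},\qquad \mu_2=\frac{M}{(1+w)\ell^{3+3w}},\qquad \theta=\frac{3\dot\ell}{\ell}.
\end{equation}
We choose the unit of length so that $\kappa M=3$. In terms of the specific enthalpy $h$,
\begin{equation}
\mu+p=\mu_1h,\qquad dp=\mu_1\,dh,\qquad h=1-\ell^{-3w}.
\end{equation}
The turning points occur at $\ell=1$. The squared sound speed $w/(1-\ell^{3w})$ is negative for $\ell>1$ and positive for $\ell<1$.

In the flat Friedmann-Lema\^itre-Robertson-Walker (FLRW) background $\ell=a(t)$, where
\begin{equation}
a'^2=U(a),\qquad a''=f(a),\qquad U(\ell)=\frac1\ell-\frac{1}{(1+w)\ell^{1+3w}},\qquad f=\frac12\frac{dU}{d\ell}.
\end{equation}
Primes denote derivatives with respect to $t$, and bars denote background values. The bounce is at $t=0$, where $a^{3w}=1/(1+w)$, and the turning points are at $t=\pm T$. The function
\begin{equation}
b(t)=-\bh(t)=a^{-3w}-1
\end{equation}
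is positive for $|t|<T$ and has simple zeros at $\pm T$. Also $f(a)>0$ for $|t|\le T$. On $\ell\ge1$ the function $U$ rises to a single maximum and then decreases to zero. For $w=1/3$ one has $a=\frac34(1+x^2)$, where $x$ is proportional to conformal time and the turning points are at $x=\pm1/\sqrt3$.

\section{Perturbations}
\label{perturbations}

Let $D_a$ be the derivative projected orthogonally to $u^a$. We use the shear $\sigma_{ab}$, with $\sigma^2=\frac12\sigma_{ab}\sigma^{ab}$, the vorticity $\omega_{ab}$, the acceleration $\nu_a$ and the gradient $Z_a=D_a\theta$. None of them is assumed to be infinitesimal.

The spacetime is $J\times\mathbb R^3$, where $J$ is an interval with upper end $t_1$, and the flow lines are the curves of constant $x^i$. The metric can then be written as
\begin{equation}
ds^2=-\alpha^2(dt+A_i\,dx^i)^2+\gamma_{ij}\,dx^idx^j,\qquad u=\alpha^{-1}\partial_t .
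\end{equation}
A smooth adiabatic solution is called \emph{admissible} if it satisfies the following two conditions.

(L) It is localized. As $r=(x^ix^i)^{1/2}\to\infty$, uniformly on compact time intervals,
\begin{gather}
\alpha\to1,\quad A_i\to0,\quad \gamma_{ij}\to a^2\delta_{ij},\quad \ell\to a,\quad\theta\to\bth,\nonumber\\
\sigma=O(r^{-2}),\qquad |\nu|+|Z|=O(r^{-3}).
\end{gather}

(P) Its past is of one of two kinds.
\begin{itemize}
\item[(P1)] $J=(-\infty,t_1]$, every flow line has infinite proper length to the past, and $\mu_1\to0$ uniformly in space as $t\to-\infty$.
\item[(P2)] $J=[t_0,t_1]$ with $t_0<-T$, and the initial slice is orthogonal to $u^a$ and has $\mu_1\le\bar\mu_1$.
\end{itemize}

Condition (P1) only asks that the universe be dilute in the past; it need not be nearly homogeneous there. Condition (P2) covers, for example, initial data with uniform density and arbitrary perturbations of the geometry.

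We say that the solution \emph{crosses the first turning point} if $|t_1|<T$ and $\mu+p<0$ on the last slice. It \emph{completes the bounce} if $t_1>T$ and $\mu+p>0$ on the last slice.

In either case the comoving slicing exists and is regular at the turning points, as we prove in Appendix~\ref{time}. More precisely, the vorticity vanishes and $hu_a=-\nabla_a\phi$ for a smooth function $\phi$. The set $\mu+p=0$ consists of one hypersurface $\Sigma_-$ in the first case, and of two hypersurfaces $\Sigma_\pm$ in the second. Up to and including the last of them, time can be redefined so that
\begin{equation}
\label{gauge}
ds^2=-N^2dt^2+\gamma_{ij}\,dx^idx^j,\qquad hN=\bh(t),\qquad \phi=\int_{-T}^t\bh\,dt',
\end{equation}
with $N$ smooth and positive and $\Sigma_\pm=\{t=\pm T\}$. Condition (P) still holds, and uniformly on compact time intervals
\begin{equation}
\label{decay}
N-1,\ \theta-\bth,\ \sigma=O(r^{-2}),\qquad DN,\ D\theta=O(r^{-3}).
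\end{equation}
From now on $t$ denotes this comoving time.

\section{Dynamic equations}
\label{equations}

In the metric (\ref{gauge}) we have $\nu_a=D_a\ln N$ and $\nabla^a\nu_a=\Delta N/N$, where $\Delta$ is the Laplacian of $\gamma_{ij}$. The Raychaudhuri equation is
\begin{equation}
\label{ray}
\partial_t\dot\ell=Nf(\ell)+\frac{\ell}{3}\Delta N-\frac23N\ell\sigma^2 .
\end{equation}
Let $W(\ell)=\int_1^\ell h\,d\ell$. Since $hN=\bh$,
\begin{equation}
\label{Wt}
\partial_tW(\ell)=\bh\,\dot\ell .
\end{equation}

We now introduce two variables that are regular at the turning points. Write $\ell=L(h)=(1-h)^{-1/(3w)}$ and define
\begin{equation}
\label{vdef}
v=\int_1^{1/N}\lambda\,L_h(\lambda\bh)\,d\lambda,\qquad \xi=a'-\dot\ell ,
\end{equation}
where $L_h=dL/dh$. The substitution $h=\lambda\bh$ shows that
\begin{equation}
\label{Wv}
W(\ell)-W(a)=b^2v .
\end{equation}
For $t<-T$, therefore, $v>0$ means that the event is underdense. The quantity $v$ is a smooth, strictly decreasing function of $N$ and vanishes at $N=1$. Hence $N$ and $\ell$ are smooth functions of $(t,v)$, also at $t=\pm T$, with
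\begin{equation}
\label{partials}
\frac{\partial N}{\partial v}=-\frac{3c}{\ell},\qquad \frac{\partial\ell}{\partial v}=-bN,\qquad c=wN^3\ell^{-3w}>0 .
\end{equation}

The measure $dm=\ell^{-3}\sqrt\gamma\,d^3x$ is independent of time, because dust is conserved. Its divergence operator is $\dv_mX=\ell^3D_i(\ell^{-3}X^i)$. Equations (\ref{ray})--(\ref{partials}) give the exact system
\begin{align}
\xi&=b\,\partial_tv+2b'v,\label{e1}\\
\partial_t\xi&=\dv_m(c\,Dv)-\frac{2cbN}{\ell}|Dv|^2+\frac23N\ell\sigma^2+R(t,v),\label{e2}
\end{align}
where $R=f(a)-Nf(\ell)$ is smooth and $R(t,0)=0$. By (\ref{decay}),
\begin{equation}
\label{decay2}
v,\ \xi=O(r^{-2}),\qquad Dv,\ D\xi=O(r^{-3}).
\end{equation}
The gravitational waves enter only through the spatial metric and the non-negative term $\sigma^2$.

If $v$ and $\sigma$ vanish on a time interval, the solution is the background there. Indeed, $N=1$, $\ell=a$ and $\theta=\bth$. The trace-free part of the evolution equation for the extrinsic curvature then makes $\gamma_{ij}$ an Einstein metric, and the Hamiltonian constraint makes its scalar curvature zero. The slices are thus flat. Being complete and simply connected, they are Euclidean.

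\section{Solutions of the nonlinear equations}
\label{solutions}

We use the strong maximum principle in the following form \cite{GT}. Let $\mathcal L$ be a linear second order elliptic operator with continuous coefficients on a connected open set. If $d\in C^2$ satisfies $d\ge0$ and $\mathcal Ld\le0$, then $d>0$ everywhere or $d\equiv0$. No sign condition on the zeroth order coefficient is needed.

\subsection{Contracting phase}

For $t<-T$ we have $\ell>1$, and $W$ is positive and increases with $\ell$. We may use $\phi<0$ as time. Equations (\ref{ray}) and (\ref{Wt}) become
\begin{equation}
\label{ell}
\partial_\phi^2W+\frac\ell3D_i(e\,D^iW)-F(W)=-\frac{2\ell\sigma^2}{3h}\le0,\qquad e=-\frac{d(1/h)}{dW}>0,\qquad F=\frac fh .
\end{equation}
Let $W_0(\phi)$ be the background solution. We claim that $W\ge W_0$.

As barriers we take closed Friedmann models. For $0<k<U(1)$, let $W_k(\phi)$ solve
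\begin{equation}
\frac{d^2W_k}{d\phi^2}=F(W_k),\qquad \left(\frac{dW_k}{d\phi}\right)^2=U-k
\end{equation}
on a finite interval $(-\Phi_k,0)$, with $W_k=0$ at both ends. This solution expands from $\ell=1$ to the unique root $\ell_k>1$ of $U=k$ and then recollapses. At equal values of $W$ it moves more slowly than $W_0$, so it needs more time to reach zero. Consequently, for every $\phi_0<0$,
\begin{equation}
\label{below}
W_k(\phi-\phi_0)<W_0(\phi)\qquad\text{for}\quad \phi_0-\Phi_k\le\phi\le\phi_0 .
\end{equation}
Moreover $W_k\to W_0$ pointwise as $k\to0$.

Fix $k$ and consider $d=W-W_k(\phi-\phi_0)$ on the slab in (\ref{below}). In case (P2) we keep only the part of the slab that lies in the spacetime. The infimum of $d$ is continuous in $\phi_0$, since $W\to W_0$ uniformly at spatial infinity. In case (P1) it is positive for very negative $\phi_0$, because $\inf\ell>\ell_k$ at early times. In case (P2) it is positive when $\phi_0$ is the initial value of $\phi$.

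Increase $\phi_0$, and suppose that the infimum reaches zero at some $\phi_0<0$. By (\ref{below}), $d$ has a positive lower bound near spatial infinity, so the infimum is attained. It is not attained at an end of the barrier, where $d=W>0$. Nor is it attained on the initial slice of (P2), where $W\ge W_0$. Hence $d\ge0$ has an interior zero. Subtracting the equation of the barrier from (\ref{ell}) gives
\begin{equation}
\partial_\phi^2d+\frac\ell3D_i(e\,D^id)-F_1d\le0 ,
\end{equation}
where $F_1$ is a difference quotient of $F$ and is continuous inside the slab. The maximum principle gives $d\equiv0$, which contradicts the behavior at infinity.

Thus $d>0$ for all $\phi_0<0$. Letting $\phi_0\to0$ and then $k\to0$ proves the claim. By (\ref{Wv}) and continuity,
\begin{equation}
\label{vpos}
v\ge0\qquad\text{for}\quad t\le-T .
\end{equation}

\subsection{First turning point}

Eliminating $\xi$ from (\ref{e1}) and (\ref{e2}), we obtain
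\begin{equation}
\label{second}
\bh\,\partial_t^2v+3\bh'\partial_tv+\ell D_i\!\left(\frac c\ell D^iv\right)+\left(2\bh''+\frac Rv\right)v=-\frac23N\ell\sigma^2 ,
\end{equation}
where $R/v$ is smooth. This equation degenerates on $\Sigma_-$, but the degeneracy is that of polar coordinates. Put $s=-T-t$ and $\bh=s\,n(s)$, with $n$ smooth and positive. Regard $v$ as a function of $(Y,x^i)$, where $Y\in\mathbb R^6$ and $s=|Y|^2$. Since $\Delta_Yv=4s\,\partial_s^2v+12\,\partial_sv$,
\begin{equation}
\bh\,\partial_t^2v+3\bh'\partial_tv=\frac n4\Delta_Yv+\frac32\frac{dn}{ds}\,Y\cdot\nabla_Yv .
\end{equation}
The left side of (\ref{second}) is therefore an elliptic operator with smooth coefficients in nine variables, and $\Sigma_-$ is the interior set $Y=0$.

By (\ref{vpos}) and the maximum principle, either $v>0$ everywhere, including $\Sigma_-$, or $v\equiv0$. In the latter case (\ref{second}) gives $\sigma\equiv0$. On $\Sigma_-$ we have $\xi=(\bth-\theta)/3=2b'v$, with $b'>0$. This proves our first result.

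\medskip
\noindent\textbf{Theorem 1.} \emph{Suppose that an admissible solution crosses the first turning point or completes the bounce. Then either it is the FLRW background for $t\le-T$, or}
\begin{equation}
\mu_1<\bar\mu_1\quad\text{\emph{at every interior event with} } t<-T,\qquad \theta<\bth\quad\text{\emph{everywhere on} }\Sigma_- .
\end{equation}

\subsection{Bouncing phase}

Now let the solution complete the bounce, and assume that
\begin{equation}
\label{small}
\sigma\le\sigma_0,\qquad |\theta-\bth|\le\varepsilon\qquad\text{for}\quad|t|\le T .
\end{equation}
Below, $C$ denotes constants that depend only on $w$ and $\sigma_0$, and $\varepsilon$ is taken small in terms of them.

We first bound the remaining variables. The function $\widetilde W(\ell)=\int_1^\ell h\,d\ell/\ell$ obeys $\partial_t\widetilde W=\bh\theta/3$ and vanishes on $\Sigma_\pm$. Integrating from the nearer turning point gives $|\widetilde W(\ell)-\widetilde W(a)|\le C\varepsilon b^2$. On the other hand,
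\begin{equation}
\widetilde W(\ell)-\widetilde W(a)=\frac{b^2}{3w}\int_1^{1/N}\frac{\lambda\,d\lambda}{1+\lambda b},\qquad 0\le b\le w .
\end{equation}
Hence $|N-1|\le C\varepsilon$, and then (\ref{vdef}) and (\ref{e1}) give
\begin{equation}
\label{sup}
|v|+|\xi|+|b\,\partial_tv|\le C\varepsilon .
\end{equation}

Next we extract the zero wave number part of the equations. By (\ref{partials}), $R=\Lambda(t)v+O(v^2)$, with
\begin{equation}
\Lambda=\left(f\frac{dh}{d\ell}+b\frac{df}{d\ell}\right)_{\ell=a}=\frac{1}{a^3z^2}\left(z-\frac1{1+w}\right)(1+3w-z),\qquad z=a^{3w}.
\end{equation}
For $|t|\le T$ we have $1/(1+w)\le z\le1$. So $\Lambda\ge0$, with equality only at the bounce. Define
\begin{equation}
\label{chi}
\chi(t)=\frac{b}{f(a)}-a'\int_t^T\frac{\Lambda}{f(a)^2}\,dt' .
\end{equation}
Using $a''=f(a)$ and $(b/f)'=-a'\Lambda/f^2$, we find
\begin{equation}
\chi'=-f(a)\int_t^T\frac{\Lambda}{f(a)^2}\,dt',\qquad b\chi''-b'\chi'=\Lambda\chi .
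\end{equation}
Thus $\chi$ decreases strictly to $\chi(T)=0$, and $\chi'(T)=0$, $\chi''(T)>0$. It follows that
\begin{equation}
\label{chibound}
C^{-1}(T-t)^2\le\chi\le C(T-t)^2\qquad\text{for}\quad |t|\le T .
\end{equation}
For $w=1/3$ the function is elementary,
\begin{equation}
\chi=\frac{3}{8(1+x^2)}\left(1+x^2+\frac53x^4+\frac35x^6-\frac{208\sqrt3}{135}\,x\right).
\end{equation}
It equals $3x^2-1$ times a combination of the two adiabatic zero wave number solutions found in \cite{Kumar}.

Equation (\ref{e1}) and the equation for $\chi$ imply
\begin{equation}
\partial_t(\chi\xi-\chi'bv)=\chi\,(\partial_t\xi-\Lambda v).
\end{equation}
Insert (\ref{e2}), and integrate over $|t|\le T$ and over a large coordinate ball. The flux of $c\,Dv$ tends to zero with increasing radius, by (\ref{decay2}). Since $b(\pm T)=\chi(T)=0$, we are left with
\begin{equation}
\label{identity}
\chi(-T)\int_{\Sigma_-}\xi\,dm+\frac23\iint\chi N\ell\sigma^2\,dm\,dt
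=\iint\chi\left[\frac{2cbN}{\ell}|Dv|^2-(R-\Lambda v)\right]dm\,dt .
\end{equation}
By Theorem 1, $\xi\ge0$ on $\Sigma_-$. Both terms on the left are therefore non-negative, and the limit of large radius is justified by monotone convergence. The right side is finite by (\ref{decay2}). Define
\begin{gather}
G=\int c|Dv|^2dm,\qquad V=\int v^2dm,\qquad S=\int\sigma^2dm,\nonumber\\
I=\int_{\Sigma_-}\xi\,dm+\int_{-T}^T(T-t)^2S\,dt .
\end{gather}
Equations (\ref{chibound}) and (\ref{identity}) show that $I$ is finite and that
\begin{equation}
\label{lower}
I\le C\int_{-T}^T(T-t)^2(G+V)\,dt .
\end{equation}

The right side measures the sound waves in the bouncing phase. These are generated by the data on $\Sigma_-$ and by the source $\sigma^2$, which are the quantities that make up $I$. In Appendix~\ref{energy} we prove
\begin{equation}
\label{upper}
\int_{-T}^T(T-t)^2(G+V)\,dt\le C\varepsilon I .
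\end{equation}
Hence $I\le C\varepsilon I$, and so $I=0$ when $\varepsilon$ is small. Then $\sigma=0$ for $|t|\le T$, and (\ref{upper}) gives $v=0$ there. In particular $\theta=\bth$ on $\Sigma_-$, which selects the first alternative of Theorem 1. We have proved the main result.

\medskip
\noindent\textbf{Theorem 2.} \emph{For every $w>0$ and $\sigma_0>0$ there is an $\varepsilon>0$ with the following property. If an admissible solution completes the bounce, and satisfies $\sigma\le\sigma_0$ and $|\theta-\bth|\le\varepsilon$ between the two turning points, then it is the FLRW background for all $t\le T$.}
\medskip

The constant $\varepsilon$ does not depend on the wavelength or on the spatial extent of the perturbation. No smallness is assumed before $\Sigma_-$, and nothing is assumed about the distant future. If the solution does extend to $t=+\infty$, obeying (L) and the time reverse of (P1), then Theorem 1 applied backward in time shows that it is the background everywhere.

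\section{Validity of the linear treatment}
\label{validity}

\subsection{Scalar perturbations}

By Theorem 1, an admissible solution cannot cross the first turning point if its density contrast is positive at one event of the contracting phase. This applies to every perturbation that has both overdense and underdense regions, however small.

The obstruction can also be read off from initial data. Suppose that $\mu_1=\bar\mu_1$ on the initial slice of (P2), so that $v=0$ there. Then (\ref{vpos}) requires $\partial_tv\ge0$, and (\ref{e1}) with $b<0$ gives
\begin{equation}
\label{criterion}
\theta\ge\bth\qquad\text{everywhere on the initial slice}.
\end{equation}
One point that contracts faster than the background is enough to prevent the crossing.

For an example, take a spherically symmetric comoving slice of uniform density. Let $\rho$ be the areal radius, $H_\perp$ the transverse expansion rate, and $H=a'/a$. Where $\rho$ is a good coordinate, the constraints with a regular center read
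\begin{equation}
\label{sph}
\frac{d(\rho^3H_\perp)}{d\rho}=\rho^2\theta,\qquad |D\rho|^2=1+\rho^2(H_\perp^2-H^2).
\end{equation}
For small $\delta$, the choice $H_\perp=H(1+\delta e^{-\rho^2})$ gives analytic, localized data with
\begin{equation}
\theta-\bth=\delta H(3-2\rho^2)e^{-\rho^2}.
\end{equation}
They have a local solution by the Cauchy-Kovalevskaya theorem. But they violate (\ref{criterion}) for every $\delta\ne0$, so no admissible solution with these data crosses the first turning point.

In spherical symmetry we also obtain rigidity at any amplitude. Suppose that a spherically symmetric admissible solution crosses the first turning point and has $\sigma=o(r^{-3})$ on $\Sigma_-$. Then it is the background for $t\le-T$. Otherwise Theorem 1 gives $\theta<3H<0$ on $\Sigma_-$, where the density is uniform. Integrating (\ref{sph}) outward, we find $H_\perp<H$ and $|D\rho|\ge1$, so (\ref{sph}) holds on the whole slice. The quantity $\rho^3(H-H_\perp)$ is then positive and increasing. However, $H_\perp\to H$ and $|\rho\,dH_\perp/d\rho|=\sqrt3\,\sigma=o(\rho^{-3})$, so this quantity tends to zero, a contradiction.

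\subsection{Vector perturbations}

An admissible solution that crosses a turning point has no vorticity. This follows from the classical conservation law for $d(hu)$ \cite{Lich}, as shown in Appendix~\ref{time}. It is the exact counterpart of the linear divergence $\omega\propto1/h$ found in \cite{Kumar}.

\subsection{Gravitational waves}

Linear tensor modes are regular throughout the bounce \cite{Kumar}. Nevertheless, they do not approximate exact admissible solutions. Consider any family of such solutions that complete the bounce and along which $\sigma$ and $\theta-\bth$ tend uniformly to zero between the turning points. By Theorem 2, its members are eventually equal to the background for $t\le T$.

The origin of this obstruction is visible in (\ref{identity}). A wave packet contributes to the left side at second order in its amplitude, through $\sigma^2$. The sound that it generates contributes to the right side only at fourth order. The balance could be restored by a negative $\xi$ on $\Sigma_-$, but Theorem 1 forbids this.

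Localization cannot be dropped from Theorem 2. The Bianchi I solutions have $\sigma^2=\sigma_*^2\ell^{-6}$ and $\dot\ell^2=U(\ell)+\sigma_*^2/(3\ell^4)$. For small $\sigma_*$ they are dilute in the past and bounce close to the background.

\section{Conclusion}

We have analyzed the exact equations for dust and a negative energy fluid with a common velocity, in the class of localized adiabatic perturbations with a dilute past or with no initial overdensity. A nontrivial solution that crosses the first turning point must be underdense everywhere before it. No nontrivial solution stays close to the background through both turning points.

In this class the nonlinearity found in \cite{Kumar} is therefore neither an effect of the observers nor a brief episode after which linear evolution resumes. Linear modes continued through the turning points do not approximate any smooth solution. This holds even for gravitational waves, for which linear theory shows no sign of trouble.

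The theorems do not describe how a solution breaks down, and they do not exclude continuations with shocks. They do not cover entropy perturbations, or perturbations that fail to decay at infinity, such as a statistically homogeneous random field. We have not shown that the bound on $\theta-\bth$ in Theorem 2 can be removed without symmetry. Finally, the proofs depend on the common velocity, which forces the relation $hN=\bh$. They do not apply to independently moving fluids, whose linear perturbations are regular \cite{BV,FPP}. A calculation of the spectrum after the bounce should therefore retain the relative velocity of the two components.

\appendix

\section{Comoving time}
\label{time}

Here $t$ is at first the original coordinate of Sec.~\ref{perturbations}. Conservation of the total momentum gives
\begin{equation}
\label{euler}
D_ah+h\nu_a=0 .
\end{equation}

\textbf{Turning surfaces.} Call a curve horizontal if it is orthogonal to $u^a$, that is, if $dt=-A_i\,dx^i$ along it. By (\ref{euler}), transport along such a curve multiplies $h$ by the positive factor $\exp(-\int\nu_a\,dx^a)$. By hypothesis $h>0$ at early times and $h\ne0$ on the last slice. A horizontal curve through a zero of $h$ therefore stays in a compact time interval and cannot reach the boundary. So every smooth path in $\mathbb R^3$ has a complete horizontal lift through each such zero.

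These lifts put the zeros of $h$ on any two flow lines in one-to-one correspondence. They also preserve simplicity, because the transport is a local diffeomorphism between flow lines. On distant flow lines $\ell\to a$ and $\partial_t\ell\to a'$ uniformly, so $h$ has exactly one zero if $t_1<T$ and exactly two if $t_1>T$, all of them simple. The same is then true on every flow line. By the implicit function theorem the zeros form smooth graphs $\Sigma_\pm$ over $\mathbb R^3$, on which $t\to\pm T$ at infinity.

\textbf{Velocity potential.} Let $\Omega=d(hu)$, where $u$ denotes the one-form $u_a\,dx^a$. Equation (\ref{euler}) says that the contraction of $\Omega$ with $u^a$ vanishes. Since $\Omega$ is closed, it is Lie transported by the flow \cite{Lich}. On $\Sigma_-$, Eq.~(\ref{euler}) makes $dh$ proportional to $u$, so $\Omega=dh\wedge u=0$ there. Every flow line meets $\Sigma_-$, and hence $\Omega\equiv0$.

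Thus $hu=-d\phi$, and the vorticity vanishes where $h\ne0$ and, by continuity, everywhere. The function $\phi$ is constant on each of $\Sigma_\pm$, and we set $\phi=0$ on $\Sigma_-$. From $\partial_t\phi=\alpha h$ and (L),
\begin{equation}
\phi\to\bar\phi(t)=\int_{-T}^t\bh\,dt'\qquad(r\to\infty),
\end{equation}
uniformly on compact time intervals. In particular $\phi=\bar\phi(T)$ on $\Sigma_+$. In case (P2), $\phi$ is constant on the initial slice and so equals $\bar\phi(t_0)$. In case (P1), $\phi\to-\infty$ to the past along each flow line, because $\dot\phi=h\to1$.

\textbf{New time.} On each flow line $\phi$ increases up to $\Sigma_-$ and decreases from $\Sigma_-$ to $\Sigma_+$. Define $\hat t$ by $\phi=\bar\phi(\hat t)$, with $\hat t\le-T$ on the first part and $|\hat t|\le T$ on the second. The turning values of both $\phi$ and $\bar\phi$ are nondegenerate extrema in time. Near each of them, the deviation from the extremal value is the square of a smooth function with a simple zero, up to a common sign. Equating these square roots shows that $\hat t$ is smooth and that $\partial_t\hat t>0$. Then $u=-N\,d\hat t$ with $N>0$ and $hN=\bh(\hat t)$, which is (\ref{gauge}).

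We have $\hat t-t\to0$ at spatial infinity, so bounded ranges of $t$ and of $\hat t$ correspond. Hence (P) and the limits in (L) for $\ell$, $\theta$ and $\gamma_{ij}$ carry over. For $\hat t\ne\pm T$ it follows that $N=\bh/h\to1$. Integrating $D\ln N=\nu$ and $D\theta=Z$ inward from infinity gives (\ref{decay}), with constants that are locally uniform in $\hat t$. By continuity the bounds also hold at $\hat t=\pm T$.

\section{Energy estimate}
\label{energy}

We prove (\ref{upper}). Define
\begin{equation}
K=\int\xi^2dm,\qquad Q=\int\xi v\,dm,\qquad \mathcal R=(b+\varepsilon)G+K+V+\varepsilon S .
\end{equation}
By (\ref{decay}) and (\ref{decay2}), all these integrals are continuous on $[-T,T]$, and integration by parts in space produces no boundary terms.

Write (\ref{e2}) as $\partial_t\xi=\dv_m(c\,Dv)+E$, where $|E|\le C(b|Dv|^2+\sigma^2+|v|)$. The bounds (\ref{sup}) give
\begin{equation}
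\int(|\xi|+|v|)\,|E|\,dm\le C\mathcal R .
\end{equation}
Since $\partial_t\gamma_{ij}=2N(\theta\gamma_{ij}/3+\sigma_{ij})$ and $c$ is a function of $(t,v)$, Eqs.~(\ref{small}) and (\ref{sup}) also give $|b\,\partial_t(c\gamma^{ij})|\le C(b+\varepsilon)$. Using $D\xi=b\,D\partial_tv+2b'Dv$, we find
\begin{equation}
\int c\,D\xi\cdot Dv\,dm=\frac b2G'+2b'G+O\big((b+\varepsilon)G\big).
\end{equation}
Multiplying the equation for $\xi$ first by $\xi$ and then by $b^2v$, and noting that $\partial_t(b^2v)=b\xi$, we obtain for $|t|<T$
\begin{align}
\tfrac12(K+bG)'&=-\tfrac32b'G+O(\mathcal R),\label{B1}\\
(b^2Q)'&=bK-b^2G+O(b^2\mathcal R).\label{B2}
\end{align}

\textbf{Near the second turning point.} Consider $T-\eta\le t\le T$, with $\eta$ small. Here $b'\le-C^{-1}$, and $b$ is comparable to $T-t$. Set
\begin{equation}
\mathcal E=\tfrac12b^2(K+bG)-\tfrac34b'b^2Q .
\end{equation}
Equations (\ref{B1}) and (\ref{B2}), together with $|Q|\le K+V$, give
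\begin{equation}
\label{B3}
\mathcal E'=\tfrac14b'(bK+b^2G)+O(b^2\mathcal R).
\end{equation}
Because the solution is regular on $\Sigma_+$, we have $\mathcal E(T)=0$ and $b^2v=-\int_t^Tb\xi\,dt'$. Hardy's inequality, $\int_0^\eta s^{-2}(\int_0^sg)^2ds\le4\int_0^\eta g^2ds$, applied on each flow line yields
\begin{equation}
\int_{T-\eta}^Tb^2V\,dt\le C\int_{T-\eta}^Tb^2K\,dt .
\end{equation}
The integral of the error in (\ref{B3}) is therefore at most
\begin{equation}
C(\eta+\varepsilon)\int_{T-\eta}^T(bK+b^2G)\,dt+C\varepsilon\int_{T-\eta}^Tb^2S\,dt .
\end{equation}
Fix $\eta$, and take $\varepsilon$, so small that the first term is absorbed by the leading term of (\ref{B3}). Integration gives
\begin{equation}
\label{B4}
\int_{T-\eta}^T(T-t)^2(G+V)\,dt\le C(K+G+V)\big|_{t=T-\eta}+C\varepsilon I .
\end{equation}

\textbf{The rest of the bouncing phase.} On $[-T,-T/2]$ the function $b'$ has a positive lower bound, and on $[-T/2,T-\eta]$ so does $b$. For small $\varepsilon$, Eq.~(\ref{B1}) therefore implies, on $[-T,T-\eta]$,
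\begin{equation}
(K+bG)'+C^{-1}G\le C(K+bG+V)+C\varepsilon S .
\end{equation}
From $b^2v=\int_{-T}^tb\xi\,dt'$ we also have $V(t)\le C\sup_{[-T,t]}K$ on this interval. Gronwall's inequality now gives
\begin{equation}
\label{B5}
\sup_{[-T,T-\eta]}(K+bG+V)+\int_{-T}^{T-\eta}G\,dt\le CK(-T)+C\varepsilon I .
\end{equation}
Finally, $0\le\xi\le C\varepsilon$ on $\Sigma_-$, by Theorem 1 and (\ref{sup}). Hence
\begin{equation}
K(-T)\le C\varepsilon\int_{\Sigma_-}\xi\,dm\le C\varepsilon I .
\end{equation}
Together with (\ref{B4}) and (\ref{B5}), this proves (\ref{upper}).

\end{document}
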